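\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact controllability for the porous medium equation:\\ The minimal time near the Barenblatt solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that solutions to the porous medium equation, together with their free boundaries, can be steered exactly onto prescribed trajectories by a smooth source located inside the support. Near the Barenblatt profile, and in self-similar variables, we determine how much time this takes. In one dimension, any time and any control interval suffice. In higher dimensions, for a convex or star-shaped control region $\omega$, the equation is locally controllable in time $T$ if and only if $e^T\omega$ contains the support of the profile. We deduce that any nontrivial compactly supported solution can be steered onto any other one in finite time from an arbitrarily small neighborhood of the origin. The results hold for the full nonlinear equation and for every exponent $m>1$. They address two problems left open by Geshkovski, who treated a one-dimensional model with a regularized nonlinearity.
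\end{abstract}

\section{Introduction}

We are concerned with the control of nonnegative solutions to the porous medium equation by a localized source,
\begin{equation}\label{pme}
\partial_{t'}U-\Delta(U^m)\;=\;G\quad\mbox{in }\R^N,
\end{equation}
where $m>1$. If $U$ is the density of a gas or the height of a groundwater mound, then $G$ is the rate at which fluid is injected or extracted. We ask whether a source that acts only in a part of the wet region can turn a given solution into a prescribed one, exactly and in finite time.

\medskip

For the heat equation on a bounded domain, this is possible from every open set and in every positive time, by the theorems of {\sc Lebeau \& Robbiano} \cite{LR} and {\sc Fursikov \& Imanuvilov} \cite{FI}. Equation \eqref{pme}, however, degenerates where $U$ vanishes. Compactly supported solutions have a free boundary, which is part of the state and has to be brought into position by a source that does not touch it. The natural reference trajectory is the self-similar Barenblatt solution, since it attracts all nonnegative solutions of the same mass. For this and other general facts, see the monograph of {\sc V\'azquez} \cite{Vazquez}.

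\medskip

Little is known about this control problem. {\sc Coron, D\'iaz, Drici \& Mingazzini} \cite{CDDM} drive solutions on an interval to zero, using boundary controls together with a source that acts on the whole interval. The closest earlier work is that of {\sc Geshkovski} \cite{Geshkovski}, who considers perturbations of the Barenblatt solution in one dimension. He proves null controllability for the linearized equation, and local null controllability for a version of the nonlinear equation from which the singular terms have been removed. The full nonlinearity, and with it the actual free boundary problem, is left open there, as is the case of several dimensions.

\medskip

The goal of this article is to treat the full equation in every dimension. For $N=1$, we obtain local controllability in arbitrarily short time. For $N\ge2$, the corresponding statement is false. There is a minimal time, which we compute for all convex and all star-shaped control regions, and which is infinite for a ball that does not contain the center of the profile. Minimal times are familiar from linear degenerate equations such as the Grushin equation, see {\sc Beauchard, Cannarsa \& Guglielmi} \cite{BCG} and {\sc Duprez \& Koenig} \cite{DK}. Here the exact threshold is obtained for a quasilinear free boundary problem.

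\medskip

To construct controls, we prescribe the motion of the free boundary and solve the equation sideways, from the boundary inwards, in Gevrey classes. This idea has been used for semilinear heat equations by {\sc Lin Guo \& Littman} \cite{GL} and {\sc Laurent \& Rosier} \cite{LaRo}, and for a one-dimensional Stefan problem by {\sc Dunbar, Petit, Rouchon \& Martin} \cite{DPRM}. In several dimensions, the sideways problem consumes analyticity in the angular variables, and this analyticity has to be produced first by the uncontrolled flow. Our main task is to obtain the sharp rates for both processes. The lower bound on the control time combines Runge approximation, a tool that {\sc Koenig} \cite{Koenig} used for the Grushin equation, with the conservation of harmonic moments, known from {\sc Richardson}'s work on Hele-Shaw flows \cite{Richardson}.

\medskip

We point out one limitation. For control regions that are neither convex nor star-shaped, we prove a necessary condition and a sufficient condition, but in general the two do not coincide.

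\subsection{Self-similar variables}

We write $\mu=m-1$ and $\alpha=1/(N\mu+2)$. The substitution
\begin{equation}\label{scaling}
u(t,x)\;=\;e^{Nt}\,U\big(\alpha e^{t/\alpha},e^tx\big)
\end{equation}
transforms \eqref{pme} into
\begin{equation}\label{conf}
\partial_tu-\nabla\cdot(xu)-\Delta(u^m)\;=\;f,
\end{equation}
where $f$ is the rescaled source. The \emph{pressure} of $u$ is $v=\frac m{m-1}u^{m-1}$. The Barenblatt solution becomes the stationary profile $u_*$ whose pressure is the positive part of
\[
\rho(x)\;=\;\tfrac12\left(1-|x|^2\right).
\]
Its support is the closure of the unit ball $B$.

\medskip

As in \cite{Geshkovski}, the control region is fixed in the self-similar frame: we require $f$ to be supported in a given open set $\omega$. In the original variables, this region is carried along by the Barenblatt flow. If $\bar\omega\subset B$, it occupies a fixed portion of the support and never reaches the free boundary.

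\subsection{Fixing the free boundary}\label{S12}

We describe densities near $u_*$ in the coordinates of {\sc Seis} \cite{Seis15}, which build on the work of {\sc Koch} \cite{Koch}. If $w\in C^1(\bar B)$ is real and $|w|+|\nabla w|\le\frac12$, then $z\mapsto(1+w(z))z$ is a diffeomorphism of $\bar B$ onto its image. We let $u[w]$ be the density that vanishes outside this image and whose pressure satisfies
\begin{equation}\label{chart}
v\big((1+w(z))z\big)\;=\;(1+w(z))^2\rho(z)\quad\mbox{for }z\in\bar B.
\end{equation}
Thus $u[0]=u_*$, and the trace of $w$ on $\partial B$ is the radial displacement of the free boundary.

\medskip

All smooth perturbations of the profile are of this form. Indeed, let $\phi$ be close to $\rho$ in $C^k(\bar B_2)$, where $k\ge1$ and $B_r$ is the centered ball of radius $r$. Then $z=x/\sqrt{2\phi(x)+|x|^2}$ is a change of variables close to the identity. The formula $1+w(z)=\sqrt{2\phi(x)+|x|^2}$ defines a small function $w\in C^k(\bar B)$, and $u[w]$ has pressure $\phi_+$.

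\medskip

With the abbreviation $E=z\cdot\nabla$, the uncontrolled equation \eqref{conf} takes the form
\begin{equation}\label{weq}
\Rs(w)\;:=\;\partial_tw+\Ha w-\Nl(w)\;=\;0\quad\mbox{in }B,
\end{equation}
where
\begin{equation}\label{HN}
\Ha w=-\mu\rho\,\Delta w+Ew,\qquad \Nl(w)=F-\mu\rho\,(F+EF),\qquad F=F(w)=\frac{\nabla w\cdot\nabla w}{1+w+Ew}.
\end{equation}
This is verified, with a source term included, in Lemma \ref{Ltrans} in the appendix.

\subsection{The linearized equation}

The operator $\Ha$ was diagonalized by {\sc Seis} \cite{Seis14}. Its eigenfunctions are polynomials of degree $\ell+2j$, where $\ell$ is the degree of a spherical harmonic, and its eigenvalues are
\begin{equation}\label{eig}
\lambda_{\ell j}\;=\;\ell+2j+\mu j(2j+2\ell+N-2).
\end{equation}
This formula suggests the value of the minimal time. For $j=0$, the eigenfunctions are the homogeneous harmonic polynomials, and for $N\ge2$ these exist in every degree. On the ball $B_a$, such a polynomial is smaller by a factor $a^\ell$ than on $B$, so removing it by a source in $B_a$ should cost about $a^{-\ell}$. Within time $T$, it is damped only by a factor $e^{-\ell T}$. The two effects balance when $T=\ln(1/a)$. The rest of the paper shows that this prediction is exact for the nonlinear equation.

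\section{Rigorous analysis}

By a \emph{solution} of \eqref{conf} on $[0,T]$ we mean a nonnegative, bounded, compactly supported function $u\in C([0,T];L^1(\R^N))$ that satisfies the equation in the sense of distributions. It is uniquely determined by $u(0)$ and $f$, see \cite{BC}. We call it \emph{uncontrolled} if $f=0$. A \emph{control} is a function $f\in C_c^\infty((0,T)\times\omega)$.

\medskip

We say that \eqref{conf} is \emph{locally controllable from $\omega$ in time $T$} if there are an integer $k\ge1$ and an $\eps>0$ with the following property. Whenever $w_0$ and $\bar w_0$ have norm at most $\eps$ in $C^k(\bar B)$, there are a control $f$ and a corresponding solution $u$ such that
\[
u(0)=u[w_0]\quad\mbox{and}\quad u(T)=\bar u(T),
\]
where $\bar u$ is the uncontrolled solution starting from $u[\bar w_0]$. For $\bar w_0=0$, the target is the Barenblatt profile.

\medskip

We put $\sigma=\frac1\mu-1>-1$ and denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of the complex space $L^2=L^2(B,\rho^\sigma dz)$. Let $\Po_n$ be the space of polynomials of degree at most $n$, and let $\Pi_n$ be the orthogonal projection onto $V_n=\Po_n\ominus\Po_{n-1}$. For $p,\tau\ge0$, the Hilbert space $H^p_\tau$ is defined by the norm
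\[
\|g\|_{p,\tau}^2\;=\;\sum_{n\ge0}(1+n)^{2p}e^{2\tau n}\|\Pi_ng\|^2.
\]
The parameter $\tau$ measures analyticity. We fix an integer $q\ge N+|\sigma|+3$. The properties of these spaces that we need are collected in the appendix.

\subsection{Main results}

Our first result concerns data near the Barenblatt profile.

\begin{theorem}\label{T1}
Let $m>1$ and $T>0$, and let $\omega\subset\R^N$ be open.
\begin{itemize}
\item[(i)] If $N=1$ and $\omega\cap B\ne\emptyset$, then \eqref{conf} is locally controllable from $\omega$ in time $T$.
\item[(ii)] If $N\ge2$ and $e^{-T}\bar B\subset\omega$, then \eqref{conf} is locally controllable from $\omega$ in time $T$.
\item[(iii)] If $N\ge2$ and $\omega$ is disjoint from a half-line $\{r\theta: r\ge e^{-T}\}$ with $\theta\in\Sp^{N-1}$, then \eqref{conf} is not locally controllable from $\omega$ in time $T$.
\end{itemize}
In particular, if $N\ge2$ and $\omega$ is convex, or star-shaped with respect to the origin, then local controllability holds if and only if $e^{-T}\bar B\subset\omega$.
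\end{theorem}

The last assertion follows from (ii) and (iii). Indeed, a star-shaped set that meets all the half-lines in (iii) contains $e^{-T}\bar B$. An open convex set is either star-shaped with respect to the origin or does not contain the origin. In the second case it lies in a half-space bounded by a hyperplane through the origin, and (iii) applies.

\medskip

For $N\ge 2$ and a convex or star-shaped region $\omega\subset B$, the minimal time is therefore
\[
T_*\;=\;\ln\frac1{\dist(0,\R^N\setminus\omega)}\;\in\;[0,\infty].
\]
It depends neither on $m$ nor on $N$, and controllability fails at $T=T_*$. In the original variables, the condition $T>T_*$ says that the \emph{final} position of the control region covers the \emph{initial} support of the Barenblatt solution. The obstruction in (iii) applies to controls of any size.

\medskip

If we are willing to wait, no smallness or smoothness of the data is needed.

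\begin{theorem}\label{T2}
Let $m>1$ and $N\ge1$, and let $\omega$ be an open neighborhood of the origin. Let $u_0$ and $\bar u_0$ be nonnegative, bounded, compactly supported functions of positive mass, and let $\bar u$ be the uncontrolled solution starting from $\bar u_0$. Then there are a time $T$, a control $f$, and a corresponding solution $u$ of \eqref{conf} with $u(0)=u_0$ and $u(T)=\bar u(T)$.
\end{theorem}

By Theorem \ref{T1}(iii), for $N\ge2$ one cannot replace $\omega$ in this statement by a ball that does not contain the origin.

\medskip

The proofs are organized as follows. Subsection \ref{S22} contains the obstruction (Proposition \ref{Pobs}). In Subsection \ref{S23} we show that by time $t$ the uncontrolled flow reaches $H^q_\tau$ for any $\tau<t$, provided that the data are small (Proposition \ref{Pan}). In Subsection \ref{S24} we show that this regularity suffices to solve the equation sideways down to any radius larger than $e^{-\tau}$ (Proposition \ref{Pside}). The two theorems are deduced in Subsections \ref{S25} and \ref{S26}.

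\subsection{Conservation of harmonic moments}\label{S22}

Part (iii) of Theorem \ref{T1} is contained in the following statement.

\begin{proposition}[Obstruction]\label{Pobs}
Under the hypotheses of Theorem \ref{T1}(iii), for every $k$ there are arbitrarily small $w_0\in C^k(\bar B)$ such that no control steers $u[w_0]$ to $u_*$ in time $T$.
\end{proposition}

\begin{proof}
For a small constant $\eps>0$, the density $u[\eps]$ is the radial profile with pressure $\frac12((1+\eps)^2-|x|^2)_+$. Let $x_0=(1+\frac\eps2)\theta$. Let $\psi\ge0$ be a smooth function of integral one that is radial about $x_0$ and supported within distance $\eps/4$ of $x_0$. We set
\[
u_0\;=\;u[\eps]+\eps'\psi.
\]
By Subsection \ref{S12}, we have $u_0=u[w_0]$, and $w_0$ is as small as we wish in $C^k(\bar B)$ if we choose first $\eps$ and then $\eps'>0$ small.

\medskip

Suppose that a control $f$ steers $u_0$ to $u_*$, and let $h$ be a harmonic polynomial. The function $\varphi(t,x)=h(e^tx)$ satisfies $\Delta\varphi=0$ and $\partial_t\varphi=x\cdot\nabla\varphi$. It is an admissible test function in \eqref{conf} because the solution has compact support. Hence
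\[
\int u_*(x)h(e^Tx)\,dx-\int u_0h\,dx\;=\;\int_0^T\!\!\int f(t,x)h(e^tx)\,dx\,dt.
\]
By the mean value property, the left-hand side equals $h(0)\int(u_*-u[\eps])\,dx-\eps'h(x_0)$. It follows that
\begin{equation}\label{hull}
|h(x_0)|\le C\max_K|h|,\qquad K=\{0\}\cup\{\xi e^Tx:\ 0\le\xi\le1,\ (t,x)\in\supp f\},
\end{equation}
with $C$ independent of $h$.

\medskip

The set $K$ is compact and star-shaped. It does not contain $x_0$, since $\omega$ misses the half-line in (iii). As $N\ge2$, the complement of $K\cup\{x_0\}$ is connected. By Walsh's theorem \cite[Sec.\ 2.6]{AG}, a function that is harmonic near a compact set with connected complement is, on that set, a uniform limit of harmonic polynomials. Applied to the function that equals $0$ near $K$ and $1$ near $x_0$, this contradicts \eqref{hull}.
\end{proof}

\subsection{Gain of analyticity at the sharp rate}\label{S23}

Analyticity of nondegenerate free boundaries goes back to {\sc Koch} \cite{Koch}. What we need is the rate at which it improves. We use exponential weights that grow in time, in the manner of {\sc Foias \& Temam} \cite{FT}, and we obtain analyticity in time from {\sc Angenent}'s parameter trick \cite{Angenent}. We call $w$ \emph{regular} if $w$, $\partial_tw$, $\nabla w$ and $\rho\nabla^2w$ are continuous on $[0,T]\times\bar B$.

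\begin{proposition}[Analytic smoothing]\label{Pan}
Let $0<\tau<t_1<T$ and $k=2q+2$. There are $\delta,\eps_0,C>0$, with $[t_1-2\delta,t_1+2\delta]\subset(0,T)$, such that the following holds. If $w_0$ is real and $\|w_0\|_{C^k(\bar B)}\le\eps\le\eps_0$, then \eqref{weq} has a real regular solution with $w(0)=w_0$ and $|w|+|\nabla w|\le C\eps$. Moreover, $t\mapsto w(t)$ extends to a holomorphic $H^q_\tau$-valued function on the disc $|t-t_1|<2\delta$, where it satisfies $\|w(t)\|_{q,\tau}\le C\eps$.
\end{proposition}

\begin{proof}
Put $\vartheta=\tau/t_1<1$ and $\eta=(1-\vartheta)/2$. For complex $\zeta$ with $|\zeta-1|<\eta$, we solve
\begin{equation}\label{zeta}
\partial_tw+\zeta\Ha w=\zeta\Nl(w),\qquad w(0)=w_0.
\end{equation}
All constants below are independent of $\zeta$.

\medskip

{\em Step 1. The linear estimate.} By Lemma \ref{Lspec}, $L^2$ has an orthonormal basis of eigenfunctions $e_i\in V_{n_i}$ whose eigenvalues satisfy $n_i\le\lambda_i\le C(1+n_i)^2$. Let $\mathcal E$ be the Banach space of functions $w=\sum_ic_i(t)e_i$ with continuous coefficients and finite norm
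\[
\|w\|_{\mathcal E}^2=\sum_i(1+n_i)^{2q}\left(\sup_{[0,T]}|y_i|^2+(1+\lambda_i)^2\int_0^T|y_i|^2dt\right),\qquad y_i=e^{\vartheta n_it}c_i.
\]
Consider the equation $\partial_tw+\zeta\Ha w=g=\sum_ig_ie_i$. Since $\lambda_i\operatorname{Re}\zeta-\vartheta n_i\ge\eta\lambda_i$, Duhamel's formula gives
\[
|y_i(t)|\;\le\; e^{-\eta\lambda_it}|c_i(0)|+\int_0^te^{-\eta\lambda_i(t-t')}e^{\vartheta n_it'}|g_i(t')|\,dt'.
\]
On $(0,T)$, the $L^1$ norm and the squared $L^2$ norm of $e^{-\eta\lambda_it}$ are both at most $C/(1+\lambda_i)$. Young's inequality and summation over $i$ yield
\begin{equation}\label{lin}
\|w\|_{\mathcal E}^2\;\le\; C\|w_0\|_{q+1,0}^2+C\int_0^T\|g(t)\|_{q,\vartheta t}^2\,dt.
\end{equation}
Using $n_i\le\lambda_i$ once more, we have $\|w_0\|_{q+1,0}\le\|(1+\Ha)^{q+1}w_0\|\le C\eps$.

\medskip

{\em Step 2. The nonlinear problem.} By Lemma \ref{Lprod}, the norm
\[
\|g\|_{\mathcal F}=\sup_{[0,T]}\|g(t)\|_{q-2,\vartheta t}+\left(\int_0^T\|g(t)\|_{q,\vartheta t}^2\,dt\right)^{1/2}
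\]
satisfies $\|gh\|_{\mathcal F}\le C\|g\|_{\mathcal F}\|h\|_{\mathcal F}$, and it is finite on polynomials in $z$. Lemma \ref{Lell} and the upper bound on $\lambda_i$ give
\[
\|w\|_{\mathcal F}+\|\nabla w\|_{\mathcal F}+\|\rho\nabla^2w\|_{\mathcal F}\;\le\; C\|w\|_{\mathcal E}.
\]
By \eqref{HN}, $\Nl(w)$ is a polynomial in $z$, $\nabla w$, $\rho\nabla^2w$ and $(1+w+Ew)^{-1}$, each of whose terms is at least quadratic in $(\nabla w,\rho\nabla^2w)$. Expanding the inverse in a geometric series, we find for small $w,w'\in\mathcal E$ that
\[
\|\Nl(w)-\Nl(w')\|_{\mathcal F}\;\le\; C\left(\|w\|_{\mathcal E}+\|w'\|_{\mathcal E}\right)\|w-w'\|_{\mathcal E}.
\]
In view of \eqref{lin}, if $\eps_0$ is small, the Picard iterates for \eqref{zeta} starting from zero converge in $\mathcal E$, uniformly in $\zeta$. The limit $w_\zeta$ satisfies $\|w_\zeta\|_{\mathcal E}\le C\eps$.

\medskip

The function $w=w_1$ is real and belongs to $C([0,T];H^q_0)$. By Lemmas \ref{Lprod} and \ref{Lell}, the functions $w$, $\nabla w$ and $\rho\nabla^2w$ are continuous and bounded by $C\eps$. The equation shows that $\partial_tw$ is continuous as well.

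\medskip

{\em Step 3. Analyticity in time.} For fixed $t$, each Picard iterate is a holomorphic $H^q_{\vartheta t}$-valued function of $\zeta$. This follows by induction, because the iterates are uniformly bounded and their coefficients are given by Duhamel integrals. Hence $\zeta\mapsto w_\zeta(t_1)\in H^q_\tau$ is holomorphic and bounded by $C\eps$.

For real $\zeta$, the iterates for the parameter $\zeta$ at time $t$ equal the iterates for the parameter $1$ at time $\zeta t$, as long as $t,\zeta t\le T$. Thus $w(\zeta t_1)=w_\zeta(t_1)$, and any $\delta$ with $2\delta<\min\{\eta t_1,T-t_1\}$ will do.
\end{proof}

\subsection{The Cauchy problem from the free boundary}\label{S24}

We introduce a depth variable $s\ge0$ by writing $z=r(s)\theta$ with $\theta\in\Sp^{N-1}$ and
\[
r(s)=e^{-s}\quad\mbox{if }N\ge2,\qquad r(s)=1-s\quad\mbox{if }N=1.
\]
For $N=1$, the values $\theta=\pm1$ give two separate charts, one starting from each endpoint of $B$. In this case, every function on $\Sp^0$ counts as a spherical harmonic of degree zero, and all angular derivatives are zero.

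\medskip

The next result corrects a small, sufficiently analytic function to an exact solution near the boundary. The correction vanishes on time intervals where none is needed.

\begin{proposition}[Sideways correction]\label{Pside}
Let $\tau,L>0$, and let $I$ be an open interval of length $2\delta$. Let $0<S<\tau$ if $N\ge2$, and $0<S<2$ if $N=1$. There are $\eps_0,C>0$ such that the following holds. Suppose that $W\in C_c^\infty(I;H^q_\tau)$ is real and that, for some $\eps\le\eps_0$,
\begin{equation}\label{gevrey}
\sup_I\|\partial_t^jW\|_{q,\tau}\;\le\;\eps L^j(j!)^{3/2}\quad\mbox{for all }j\ge0.
\end{equation}
Then there is a smooth real function $\tilde w$ on $I\times[0,S]\times\Sp^{N-1}$ such that
\[
\Rs(W+\tilde w)=0\quad\mbox{and}\quad|\tilde w|+|\nabla\tilde w|\le C\eps.
\]
Moreover, $\tilde w$ vanishes on every open time interval on which $\Rs(W)$ vanishes identically.
\end{proposition}

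\begin{proof}
{\em Step 1. Reduction to a fixed point equation.} Let $\Omega_{ij}=\theta_i\partial_j-\theta_j\partial_i$ be the generators of rotations, and let $\Delta_\Sp=\sum_{i<j}\Omega_{ij}^2$. We regard $\rho=\frac12(1-r^2)$ as a function of $s$ and use primes for the derivatives of $r$ and $\rho$. Then
\[
E=\frac r{r'}\partial_s,\qquad \Delta=\frac{\partial_s^2-(N-2)_+\partial_s+\Delta_\Sp}{(r')^2},\qquad F(w)=\frac{w_s^2+\sum_{i<j}(\Omega_{ij}w)^2}{(r')^2\left(1+w+\frac r{r'}w_s\right)}.
\]
The function $b=s(r')^2/(\mu\rho)$ is holomorphic and nonzero near $[0,S]$, and $b(0)=1/\mu$. Multiplying \eqref{weq} by $-b$ and using $\rho'=-rr'$, we obtain
\begin{equation}\label{fuchs}
-b\,\Rs(w)=\left(s\partial_s+\frac1\mu\right)\big(w_s+\rho'F(w)\big)+s\Delta_\Sp w-b\,\partial_tw+sa\,w_s+c\,F(w),
\end{equation}
where
\[
a=-\frac1s\left(\frac{br}{r'}+\frac1\mu\right)-(N-2)_+,\qquad c=b-s(r')^2-s\rho''-\frac{\rho'}\mu.
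\]
The coefficients $a$ and $c$ are holomorphic near $[0,S]$ as well.

\medskip

On holomorphic functions in a convex neighborhood of $[0,S]$, define
\[
\I g(s)=s\int_0^1g(\xi s)\,d\xi,\qquad \K g(s)=\int_0^1g(\xi s)\,\xi^{1/\mu}\,\frac{d\xi}\xi.
\]
Then $\partial_s\I g=g$, and $\K$ is the inverse of $s\partial_s+\frac1\mu$. We look for $\tilde w$ in the form $\I y$. The equation $\Rs(W+\I y)=0$ says that $y$ is a fixed point of
\begin{equation}\label{Phi0}
\Phi(y)\;=\;y+\K\big(b\,\Rs(W+\I y)\big).
\end{equation}
By \eqref{fuchs}, this map can be written as
\begin{equation}\label{Phi}
\Phi(y)=\K\big(b\,\Rs(W)\big)-\mathcal Ly-(\rho'+\K c)\big(F(W+\I y)-F(W)\big),
\end{equation}
where $\K c$ denotes the operator $g\mapsto\K(cg)$ and
\[
\mathcal Ly\;=\;\K\big(s\Delta_\Sp\I y-b\,\partial_t\I y+sa\,y\big).
\]

{\em Step 2. The function space.} Let $\Sigma$ be the open $d$-neighborhood of $[0,S]$ in $\mathbb C$, and put $S_1=S+d$. Fix $\gamma\in(0,\tau)$ and $\kappa>1$. If $N\ge2$, we choose these numbers such that, for all small $d$,
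\begin{equation}\label{budget}
\kappa S_1+\gamma\;<\;\tau.
\end{equation}
This is the only place where $S<\tau$ is used. We take $d$ so small that all coefficients of Step 1 are bounded and holomorphic on $\Sigma$, and that $r(\Sigma)$ lies inside the ellipse with foci $\pm1$ and semiaxes $\cosh\gamma$ and $\sinh\gamma$.

\medskip

We extend $W$ periodically in time and consider functions
\[
y(t,s,\theta)=\sum_{\nu\in\Z}\sum_{\ell\ge0}e^{i\pi\nu t/\delta}\,y_{\ell\nu}(s)(\theta),
\]
where $y_{\ell\nu}$ is holomorphic on $\Sigma$ with values in the spherical harmonics of degree $\ell$. We write $|\cdot|_2$ for the norm of $L^2(\Sp^{N-1})$. With a large constant $A$, to be fixed in Step 3, set
\[
\varphi_{\ell\nu}(x)=\kappa\ell x+A\sqrt{(1+|\nu|)\,x}\quad\mbox{for }x\ge0.
\]
Let $\X$ be the Banach space defined by the norm
\[
\|y\|_\X=\sum_{\ell,\nu}(1+\ell)^N\sup_{s\in\Sigma}\;e^{\varphi_{\ell\nu}(S_1)-\varphi_{\ell\nu}(|s|)}\,|y_{\ell\nu}(s)|_2.
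\]
A spherical harmonic $Y$ of degree $\ell$ satisfies $\sup|Y|\le C(1+\ell)^{(N-1)/2}|Y|_2$, so that $\sup|y|\le C\|y\|_\X$. Since $|s|<S_1$ on $\Sigma$, the coefficients $y_{\ell\nu}$ decay faster than any power of $\ell$ and $\nu$, locally uniformly in $s$. Hence the elements of $\X$ are smooth.

\medskip

We claim that
\begin{equation}\label{alg}
\|y_1y_2\|_\X\;\le\; C\|y_1\|_\X\|y_2\|_\X.
\end{equation}
Let $Y$ and $Y'$ be spherical harmonics of degrees $\ell\le\ell'$. Their product has components $(YY')_j$ only in the degrees $\ell'-\ell\le j\le\ell'+\ell$, and each component has norm at most $\sup|Y|\,|Y'|_2$. Therefore
\[
\sum_j(1+j)^N|(YY')_j|_2\;\le\; C(1+\ell)^N(1+\ell')^N|Y|_2|Y'|_2.
\]
The exponent $\varphi_{\ell\nu}(S_1)-\varphi_{\ell\nu}(|s|)$ is nondecreasing in $\ell$ and subadditive in $(\ell,\nu)$, and \eqref{alg} follows. Multiplication by a bounded holomorphic function of $s$ is bounded on $\X$. So is $\K$, with norm at most $\mu$, because $\varphi_{\ell\nu}$ is increasing.

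\medskip

{\em Step 3. The operator $\mathcal L$ is a contraction.} This operator acts on each mode separately. Fix $(\ell,\nu)$, and write $\varphi=\varphi_{\ell\nu}$, $\Lambda=A\sqrt{1+|\nu|}$ and $x=|s|$. Let $y$ be a single mode with $|y(s)|_2\le e^{\varphi(x)}$. The derivative
\[
\varphi'(x)=\kappa\ell+\frac\Lambda{2\sqrt x}\;\ge\; D:=\kappa\ell+\frac A{2\sqrt{S_1}}
\]
is decreasing, and thus
\begin{equation}\label{Iest}
|\I y(s)|_2\;\le\;\int_0^xe^{\varphi(x')}dx'\;\le\;\frac{e^{\varphi(x)}}{\varphi'(x)}\;\le\;\min\left\{\frac1D,\frac{2\sqrt x}\Lambda\right\}e^{\varphi(x)}.
\end{equation}
We take $A\ge2\kappa N\sqrt{S_1}$, so that $D\ge\kappa(\ell+N)$. Estimating $\xi^{1/\mu}\le1$ in the definition of $\K$ and using \eqref{Iest}, we find
\begin{align*}
|\K(s\Delta_\Sp\I y)(s)|_2&\le\frac{\ell(\ell+N-2)}D\int_0^xe^{\varphi(x')}dx'\le\frac1{\kappa^2}\,e^{\varphi(x)},\\
|\K(sa\,y)(s)|_2&\le C\int_0^xe^{\varphi(x')}dx'\le\frac CA\,e^{\varphi(x)},\\
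|\K(b\,\partial_t\I y)(s)|_2&\le\frac{C|\nu|}\Lambda\int_0^x\frac{e^{\varphi(x')}}{\sqrt{x'}}\,dx'\le\frac{C|\nu|}{\Lambda^2}\,e^{\varphi(x)}\le\frac C{A^2}\,e^{\varphi(x)}.
\end{align*}
In the last line we used $1/\sqrt{x'}\le2\varphi'(x')/\Lambda$. The constants do not depend on $A$. Since $\kappa>1$, we can fix $A$ so large that $\mathcal L$ has norm less than one on $\X$.

The generators $\Omega_{ij}$ preserve the spherical harmonics of degree $\ell$ and have norm at most $\ell+N$ on them. Hence \eqref{Iest} also gives
\begin{equation}\label{first}
\|\I y\|_\X+\|\Omega_{ij}\I y\|_\X\;\le\; C\|y\|_\X.
\end{equation}

{\em Step 4. The function $W$ and its derivatives up to order two have norm at most $C\eps$ in $\X$.} Here the derivatives are taken with respect to $\partial_t$, $\partial_s$ and $\Omega_{ij}$. Let $W_\nu$ be the Fourier coefficients of $W$ in time. Integrating by parts $j$ times, using \eqref{gevrey}, and optimizing in $j$, we obtain $\|W_\nu\|_{q,\tau}\le C\eps\,e^{-|\nu|^{2/3}/C}$. By Lemma \ref{Lprod},
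\[
\sup_{\bar B}|\Pi_nW_\nu|\;\le\; C\eps\,e^{-|\nu|^{2/3}/C}e^{-\tau n}.
\]
For fixed $\theta$, the function $r\mapsto\Pi_nW_\nu(r\theta)$ is a polynomial of degree at most $n$ that obeys this bound on $[-1,1]$. By Bernstein's inequality for ellipses, it is larger on $r(\Sigma)$ by a factor of at most $e^{\gamma n}$. By Markov's inequality, each derivative $\partial_s$ or $\Omega_{ij}$ costs a factor of at most $C(1+n)^2$. Only spherical harmonics of degree $\ell\le n$ occur. For $N\ge2$, the norms in question are thus bounded by
\[
C\eps\sum_{\nu}(1+|\nu|)^2e^{A\sqrt{(1+|\nu|)S_1}-|\nu|^{2/3}/C}\;\sum_n(1+n)^{N+5}e^{(\kappa S_1+\gamma-\tau)n},
\]
and both sums converge by \eqref{budget}. For $N=1$ we have $\ell=0$, the term $\kappa S_1$ is absent, and $\gamma<\tau$ suffices.

\medskip

{\em Step 5. Conclusion.} By Step 4, \eqref{fuchs} and \eqref{alg}, we have $\|\K(b\,\Rs(W))\|_\X\le C\eps$ for small $\eps$. Using also \eqref{first} and the formula for $F$ in Step 1, we obtain for small $y_1,y_2\in\X$ that
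\[
\|F(W+\I y_1)-F(W+\I y_2)\|_\X\le C\left(\eps+\|y_1\|_\X+\|y_2\|_\X\right)\|y_1-y_2\|_\X.
\]
By \eqref{Phi} and Step 3, if $\eps_0$ is small, $\Phi$ is a contraction of a closed ball of radius $C\eps$ in $\X$ into itself.

\medskip

Let $I_0$ be the union of the open subintervals of $I$ on which $\Rs(W)$ vanishes identically. By analytic continuation, $b\,\Rs(W)$ vanishes there for all $s\in\Sigma$. Consider the elements of $\X$ that are real for real $s$ and vanish for $t\in I_0$. They form a closed real subspace. Since $\I$ and $\K$ act only in the variable $s$, formula \eqref{Phi0} shows that $\Phi$ preserves the intersection of this subspace with the ball. The fixed point $y$ therefore lies in the subspace, and $\tilde w=\I y$ has all the stated properties.
\end{proof}

\subsection{Construction of the control}\label{S25}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (iii) was shown in Proposition \ref{Pobs}. We prove (ii) and then indicate the changes for (i).

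\medskip

Since $\omega$ is open, there are radii $e^{-T}<r_0<r_1<r_2<1$ with $\bar B_{r_2}\subset\omega$. We put $S=\ln(1/r_0)$ and choose $\tau$ and $t_1$ with
\[
S<\tau<t_1<T.
\]
Let $w_0$ and $\bar w_0$ have norm at most $\eps$ in $C^{2q+2}(\bar B)$, and let $w$ and $\bar w$ be the solutions given by Proposition \ref{Pan}. By Lemma \ref{Ltrans}, the target trajectory is $\bar u=u[\bar w]$.

\medskip

Set $I=(t_1-\delta,t_1+\delta)$ and $t_\pm=t_1\pm\delta/2$. Fix real cut-off functions $\chi$ and $\bar\chi$ of Gevrey class $3/2$, with disjoint compact supports in $I$, such that $\chi=1$ near $t_-$ and $\bar\chi=1$ near $t_+$. By Cauchy's estimates and Leibniz' rule, the function
\[
W=\chi w+\bar\chi\bar w
\]
satisfies \eqref{gevrey}, with $C\eps$ in place of $\eps$ and with $L$ independent of the data. Moreover, $\Rs(W)=0$ for times near $t_-$ and near $t_+$. For small $\eps$, Proposition \ref{Pside} provides a correction $\tilde w$ on $I\times\{r_0\le|z|\le1\}$ that vanishes near these two times.

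\medskip

Let $\psi$ be a smooth function of $z$ that vanishes near $\bar B_{r_0}$ and equals one outside $B_{r_1}$. We define
\[
\hat w=\begin{cases}w&\mbox{on }[0,t_-],\\ W+\psi\tilde w&\mbox{on }[t_-,t_+],\\ \bar w&\mbox{on }[t_+,T].\end{cases}
\]
The pieces agree near $t_\pm$. Hence $\hat w$ is regular, it is smooth on $I\times\bar B$, and $|\hat w|+|\nabla\hat w|\le C\eps$. The defect $\Rs(\hat w)$ is smooth and supported in $[t_-,t_+]\times\bar B_{r_1}$. By Lemma \ref{Ltrans}, $u=u[\hat w]$ solves \eqref{conf} with a smooth source $f$ supported in
\[
[t_-,t_+]\times\{|x|\le(1+C\eps)r_1\}.
\]
For small $\eps$, this set lies in $(0,T)\times\omega$. Since $u(0)=u[w_0]$ and $u(T)=\bar u(T)$, part (ii) follows.

\medskip

For $N=1$, choose any $0<\tau<t_1<T$, an interval $[z_1,z_2]\subset\omega\cap B$ with $z_1<z_2$, and $S<2$ with $1-S<z_1$ and $z_2<S-1$. Proposition \ref{Pside} now gives two corrections, $\tilde w_+$ on $[1-S,1]$ and $\tilde w_-$ on $[-1,S-1]$. Let $\psi$ be smooth, with $\psi=0$ for $z\le z_1$ and $\psi=1$ for $z\ge z_2$. We replace $\psi\tilde w$ above by $\psi\tilde w_++(1-\psi)\tilde w_-$. The defect is then supported in $[t_-,t_+]\times[z_1,z_2]$, and we conclude as before.
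\end{proof}

\subsection{Large data}\label{S26}

We use two known facts about uncontrolled solutions.
\begin{itemize}
\item[(A)] If $u(0)$ is bounded, compactly supported and has the mass of $u_*$, then $u(t)\to u_*$ uniformly. Moreover, for every $\eps>0$, the support of $u(t)$ lies in $B_{1+\eps}$ for all large $t$. See \cite[Ch.\ 18]{Vazquez}.
\item[(B)] There is $\delta_0>0$ with the following property. Let $V$ be the pressure of a nonnegative solution of \eqref{pme} with $G=0$ that has a free boundary point at $(t',x')=(0,0)$. Suppose that, for some $\delta\le\delta_0$,
\[
(x_N'+t'-\delta)_+\le V\le(x_N'+t'+\delta)_+\quad\mbox{in }(-1,0]\times B.
\]
Then, in $(-\frac12,0]\times B_{1/2}$, the function $V$ is smooth up to the boundary of its positivity set, and on this set $|\nabla^j(V-x_N')|\le C_j\delta$ for all $j\ge1$. This is the flatness theorem of {\sc Kienzler, Koch \& V\'azquez} \cite{KKV}.
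\end{itemize}

\begin{proof}[Proof of Theorem \ref{T2}]
{\em Step 1. For $u$ as in (A) and large $t$, we have $u(t)=u[w(t)]$, and $w(t)\to0$ in $C^k(\bar B)$ for every $k$.} The argument follows the proof of eventual regularity in \cite{KKV}. By (A), for every $\eps>0$ and all large times, the pressure satisfies $(\rho-\eps)_+\le v\le(\rho+\eps)_+$.

Fix a small $\delta\le\delta_0$. Given a large $t_0$, we apply the inverse of \eqref{scaling} to $u(t_0+\cdot)$. Near $t'=\alpha$, the pressure of the Barenblatt solution is the positive part of a smooth function. On $\{\alpha\}\times\partial B$, this function has gradient $-x'$ and time derivative one. The pressure equation is invariant under translations, rotations and the scaling $V\mapsto h^{-1}V(h\,\cdot,h\,\cdot)$. Hence there is a scale $h\le\delta$, independent of $t_0$, at which (B) applies around every free boundary point of $u(t_0)$, provided that $t_0$ is large.

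It follows that, on the part of the positivity set within distance $h/2$ of the free boundary, all spatial derivatives of $v(t_0)$ are bounded uniformly in $t_0$, and $|\nabla v+x|\le C\delta$. The rest of the positivity set lies in $B_{1-h/4}$. There the equation is uniformly parabolic, and $v$ converges to $\rho$ with all derivatives.

The function $\tilde R=\sqrt{2v+|x|^2}$ on the support thus converges uniformly to one, has a small gradient, and has uniformly bounded derivatives. Since $x\cdot\nabla v<0$ near the free boundary, the support is smooth and star-shaped. The map $x\mapsto x/\tilde R(x)$ has differential close to the identity, is increasing along each ray, and sends the free boundary to $\partial B$. It is therefore a diffeomorphism of the support onto $\bar B$. Setting $1+w(x/\tilde R(x))=\tilde R(x)$, we obtain $u=u[w]$, where $w$ tends to zero uniformly and has uniformly bounded derivatives. The claim follows by interpolation.

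\medskip

{\em Step 2. Connecting the profiles.} For $R>0$, the map $u\mapsto R^{2/\mu}u(t,x/R)$ preserves the form of \eqref{conf} and dilates the control region by the factor $R$. It sends $u_*$ to the stationary profile $u_R$ supported in $\bar B_R$, and these profiles exhaust all positive masses. Since $\omega$ contains a ball around the origin, Theorem \ref{T1} gives local controllability near each $u_R$ in some finite time. In particular, $u_R$ and $u_{R'}$ can be steered to each other if $R'$ is close to $R$. Mutual reachability is thus an equivalence relation on $(0,\infty)$ with open classes, so any profile can be steered to any other.

\medskip

{\em Step 3. Conclusion.} Let $u_R$ and $u_{\bar R}$ have the masses of $u_0$ and $\bar u_0$, respectively. We let the solution starting from $u_0$ evolve freely until Step 1 and Theorem \ref{T1} allow us to steer it to $u_R$. By Step 2, we steer it on to $u_{\bar R}$. There we wait until $\bar u$ is close enough to $u_{\bar R}$, and we apply Theorem \ref{T1} once more, with target $\bar u$.
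\end{proof}

\section*{Appendix: The transformed equation and the spaces $H^p_\tau$}

We state the four auxiliary results used above and then prove them. The first one justifies the change of variables; for the uncontrolled equation, it is due to {\sc Seis} \cite{Seis15}.

\begin{lemma}[Change of variables]\label{Ltrans}
Let $w$ be real and regular, with $|w|+|\nabla w|\le\frac12$. Suppose that $\Rs(w)$ has compact support in $(0,T)\times B$. Then $u=u[w]$ is a solution of \eqref{conf}, with a source that vanishes outside the support of $u$ and is given at the point $x=(1+w)z$ by
\[
f\;=\;\frac{u\,\Rs(w)}{\mu\rho(z)\,(1+w+Ew)}.
\]
\end{lemma}

The second one is the form in which we use the spectrum computed in \cite{Seis14}.

\begin{lemma}[Spectrum]\label{Lspec}
The operator $\Ha$ is symmetric on $C^2(\bar B)$ with respect to $\langle\cdot,\cdot\rangle$ and preserves each $V_n$. Its eigenvalues on $V_n$ satisfy $n\le\lambda\le C(1+n)^2$.
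\end{lemma}

In the last two results, the constants do not depend on $\tau\ge0$.

\begin{lemma}[Embedding and products]\label{Lprod}
We have
\begin{equation}\label{emb}
\sum_{n\ge0}e^{\tau n}\sup_{\bar B}|\Pi_ng|\;\le\; C\|g\|_{q-2,\tau}
\end{equation}
and, for $p\in\{q-2,q\}$,
\[
\|gh\|_{p,\tau}\;\le\; C\left(\|g\|_{p,\tau}\|h\|_{q-2,\tau}+\|g\|_{q-2,\tau}\|h\|_{p,\tau}\right).
\]
\end{lemma}

\begin{lemma}[Elliptic estimate]\label{Lell}
For every $p\ge0$,
\[
\|w\|_{p,\tau}+\|\nabla w\|_{p,\tau}+\|\rho\nabla^2w\|_{p,\tau}\;\le\; C\|(1+\Ha)w\|_{p,\tau}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Ltrans}]
Put $P=v+\frac12|x|^2$. Where $u>0$, the left-hand side of \eqref{conf} equals
\begin{equation}\label{press}
\partial_tu-\nabla_x\cdot(u\nabla_xP)=\frac u{\mu v}\left(\partial_tP-\mu v\Delta_xP-(\nabla_xP-x)\cdot\nabla_xP\right).
\end{equation}
Write $R=1+w$ and $J=R+Ew$. By \eqref{chart}, we have $x=Rz$, $v=R^2\rho$ and $P=R^2/2$. The chain rule gives
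\[
\nabla_x=\frac1R\left(\nabla-\frac{\nabla w}JE\right),\qquad\partial_t|_x=\partial_t|_z-\frac{\partial_tw}JE.
\]
Hence $\nabla_xP=\frac RJ\nabla w$ and
\[
\partial_t|_xP=\frac{R^2}J\partial_tw,\qquad(\nabla_xP-x)\cdot\nabla_xP=\frac{R^2}J(F-Ew).
\]
Using $\nabla J=2\nabla w+E\nabla w$, we also find
\begin{align*}
RJ\,\Delta_xP&=J\,\nabla\cdot\left(\tfrac RJ\nabla w\right)-\nabla w\cdot E\left(\tfrac RJ\nabla w\right)\\
&=R\Delta w+JF-2RF-E(RF)\;=\;R\,(\Delta w-F-EF).
\end{align*}
The bracket in \eqref{press} is therefore $\frac{R^2}J\Rs(w)$, which gives the formula for $f$ on the positivity set.

\medskip

It remains to check that the free boundary carries no source. The flux $u\nabla_xP=\nabla_x(u^m)+xu$ is continuous and vanishes there. We multiply a test function by a cut-off $\psi(v/\eps)$, where $\psi=0$ near $0$ and $\psi=1$ on $[1,\infty)$. The derivatives of the cut-off are $O(1/\eps)$. They are supported in $\{0<v\le\eps\}$, a set of measure $O(\eps)$ on which $u=O(\eps^{1/\mu})$. The error thus vanishes as $\eps\to0$.
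\end{proof}

\begin{proof}[Proof of Lemma \ref{Lspec}]
Since $\mu(\sigma+1)=1$, we have $\Ha w=-\mu\rho^{-\sigma}\nabla\cdot(\rho^{\sigma+1}\nabla w)$. As $\rho^{\sigma+1}$ vanishes on $\partial B$, it follows that
\begin{equation}\label{form}
\langle\Ha w,g\rangle=\mu\int_B\rho^{\sigma+1}\nabla w\cdot\nabla\bar g\,dz.
\end{equation}
Thus $\Ha$ is symmetric. It preserves each $\Po_n$, and hence each $V_n$. Its eigenvalues on $V_n$ are those of the induced map on $\Po_n/\Po_{n-1}$. On homogeneous polynomials of degree $n$, this map is $n+\frac\mu2|z|^2\Delta$. It is diagonalized by the products $|z|^{2j}h$, where $h$ is harmonic and homogeneous of degree $\ell=n-2j$. The eigenvalues are those in \eqref{eig}, and the bounds follow.
\end{proof}

The remaining proofs rest on the following observation. We write $Q_n=\sum_{i\ge n}\Pi_i$, so that $Q_n$ is the identity for $n\le0$.

\begin{lemma}[Operators that raise the degree]\label{Ltri}
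Let $M$ be a bounded operator on $L^2$, and let $j\ge0$ be such that $M\Po_n\subset\Po_{n+j}$ for all $n$. Then, for every positive nondecreasing sequence $(\beta_n)$,
\[
\sum_n\beta_n\|\Pi_nMg\|^2\;\le\;\|M\|^2\sum_n\beta_{n+j}\|\Pi_ng\|^2.
\]
\end{lemma}

\begin{proof}
Set $\beta_{-1}=0$. Since $Q_nM=Q_nMQ_{n-j}$, the left-hand side equals
\[
\sum_n(\beta_n-\beta_{n-1})\|Q_nMg\|^2\le\|M\|^2\sum_n(\beta_n-\beta_{n-1})\|Q_{n-j}g\|^2=\|M\|^2\sum_n\beta_{n+j}\|\Pi_ng\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lprod}]
Let $g\in\Po_n$. Markov's inequality on the ball states that $\sup|\nabla g|\le Cn^2\sup|g|$. Hence $|g|\ge\frac12\sup|g|$ at all points of $B$ within distance $(1+n)^{-2}/C$ of a maximum point. This set has weighted measure at least $(1+n)^{-2(N+|\sigma|)}/C$. Therefore
\[
\sup_{\bar B}|g|\;\le\; C(1+n)^{q-3}\|g\|,
\]
and \eqref{emb} follows from the Cauchy--Schwarz inequality.

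\medskip

By density, it suffices to prove the product estimate for polynomials. We decompose
\[
gh=\sum_j(\Pi_jh)\,Q_jg+\sum_j(\Pi_jg)\,Q_{j+1}h.
\]
The sequence $\beta_n=(1+n)^{2p}e^{2\tau n}$ satisfies $\beta_{n+j}\le4^pe^{2\tau j}\beta_n$ for $n\ge j$. Lemma \ref{Ltri}, applied to multiplication by $\Pi_jh$, gives
\[
\|(\Pi_jh)\,Q_jg\|_{p,\tau}\;\le\;2^pe^{\tau j}\sup_{\bar B}|\Pi_jh|\;\|g\|_{p,\tau}.
\]
We sum over $j$ with the help of \eqref{emb}. The second sum is treated in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lell}]
We start with $p=\tau=0$, where estimates of this type are well known \cite{Koch,Seis15}. Let $w$ be a real polynomial. We use \eqref{form} with $g=Ew$, note that $\nabla w\cdot\nabla Ew=|\nabla w|^2+\frac12E|\nabla w|^2$, and integrate by parts. Since $|z|^2=1-2\rho$, the result is
\[
\tfrac12\|\nabla w\|^2=\left\langle\Ha w,\,Ew+\left(\tfrac N2+\sigma\right)w\right\rangle.
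\]
As $\Ha$ is nonnegative, both $\|w\|$ and $\|\Ha w\|$ are at most $\|(1+\Ha)w\|$. It follows that $\|\nabla w\|\le C\|(1+\Ha)w\|$. By \eqref{HN}, the same bound holds for $\|\rho\Delta w\|$.

\medskip

Next, we integrate the identity
\[
|\nabla^2w|^2=(\Delta w)^2+\sum_{i,j}\partial_i\partial_j(\partial_iw\,\partial_jw)-2\nabla\cdot(\Delta w\,\nabla w)
\]
against $\rho^{\sigma+2}$. This weight and its gradient vanish on $\partial B$. Its gradient and its Hessian are bounded by $C\rho^{\sigma+1}$ and $C\rho^\sigma$, respectively. Integration by parts thus yields
\[
\|\rho\nabla^2w\|^2\;\le\; C\left(\|\rho\Delta w\|^2+\|\nabla w\|^2\right).
\]

We have shown that $(1+\Ha)^{-1}$, $\partial_i(1+\Ha)^{-1}$ and $\rho\,\partial_i\partial_j(1+\Ha)^{-1}$ extend to bounded operators on $L^2$. They map each $\Po_n$ into itself. The general case now follows from Lemma \ref{Ltri} with $\beta_n=(1+n)^{2p}e^{2\tau n}$.
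\end{proof}

\end{document}
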